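# Associative triples and universality of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scheme of constant solutions to the Yang–Baxter equation has, up to smooth factors, every singularity defined over the algebraic numbers. This already happens at skew-invertible Hecke R-matrices, and the Hecke parameter can be prescribed as a function on the singularity. In particular, every algebraic number $q$ with $q\ne0$, $q^4\ne1$ is the parameter of a Hecke R-matrix that admits no deformation changing $q$, and hence has no classical limit. The R-matrices are built from associative triples, and all their deformations are determined.

AMS classification codes: 16T25, 81R50, 14B07.

## 1. Introduction

The theory of quantum groups produces solutions to the Yang–Baxter equation (YBE) in families passing through the unit matrix [D]. Every classical r-matrix can be quantized [EK]. For simple Lie algebras, the non-skew-symmetric ones are listed in [BD] and quantized explicitly in [ESS]. Much less is known about the set of all solutions. It has been computed in dimension two [H]. In higher dimensions, attention has centered on Hecke R-matrices. Gurevich [G] found many that are not deformations of the unit, and Majid and Markl [MM] studied their moduli by means of a gluing operation. Mudrov [M] explained such constructions in terms of triples of associative algebras. These works leave two basic questions: what the space of solutions looks like, and when a Hecke solution belongs to a family in which $q$ varies.

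We answer the first question locally, in the sense of determining which germs occur. Let $Y$ be any scheme of finite type over $\mathbb Q$ and $f$ an invertible function on it. Take a complex point of $Y$ where $f^4\neq1$. We construct a skew-invertible Hecke R-matrix at which the scheme of *all* solutions to YBE is formally isomorphic to the product of $Y$ with an affine space, the Hecke parameter being $f$ (Theorem 2). Thus YBE obeys Murphy's law, in the sense of Mnëv and Vakil [Mn, V], in characteristic zero. As to the second question, solutions for particular values of $q$ have been constructed before, see for instance [A]. We show that any non-zero algebraic number with $q^4\ne1$ is the constant value of $q$ on an entire irreducible component.

It was observed in [BD] that the classification of skew-symmetric classical r-matrices includes that of commutative subalgebras. Arguments of this kind exhibit complicated subsets of solutions. To identify a germ, one must control every deformation. We do so by proving a local converse to the construction of [M]: after suitable one-dimensional blocks are added, all nearby solutions come from the same associative triple (Theorem 1). The equations of $Y$ then appear as the conditions that certain modules over a product of quantum groups $U_z(sl_2)$ have quantum dimension $q+q^{-1}$.

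The material of Section 2 is known. The deformation theory of YBE is discussed in [E], and a group action was used to control deformations in the universality theorem of [J].

## 2. Hecke condition and YBE

Let $V$ be a finite-dimensional complex vector space and $P$ the flip of $V\otimes V$. An operator $R$ satisfies YBE, $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$, if and only if $\sigma=PR$ satisfies
$$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\tag{1}$$
A single subscript $i$ on an operator means that it acts in the tensor factors $i$ and $i+1$. Equation (1) defines a closed subscheme $\mathrm{YB}(V)\subset\mathrm{End}(V\otimes V)$. The *Hecke condition* is
$$\sigma^2=\omega\sigma+1,\qquad\omega=q-q^{-1}.\tag{2}$$
We put $\delta=q+q^{-1}$ and always assume that $q$ and $q^4-1$ are invertible. A solution is *skew-invertible* if the map $A\mapsto\mathrm{Tr}_2\bigl(\sigma(1\otimes A)\bigr)$ is a bijection of $\mathrm{End}(V)$.

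Throughout, $\mathcal O$ is a local Artinian $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. A *deformation* of a complex solution $\sigma^0$ is a solution of (1) over $\mathcal O$ congruent to $\sigma^0$. The deformations, taken functorially in $\mathcal O$, determine the completed local ring $\widehat{\mathcal O}_{\mathrm{YB}(V),\sigma^0}$. The two propositions below hold over any $\mathcal O$.

A decomposition $V=V_1\oplus\dots\oplus V_\ell$ gives an associative triple, formed by $\mathrm{End}(V)$ and its two block triangular subalgebras. Choose $s^{(i)}\in\mathrm{End}(V_i\otimes V_i)$ satisfying (1) and (2), and invertible $R^{ij}\in\mathrm{End}(V_i\otimes V_j)$ for $i<j$. Put $T^{ij}=PR^{ij}$ and
$$\sigma=\begin{cases}s^{(i)}&\text{on }V_i\otimes V_i,\\ T^{ij}&\text{on }V_i\otimes V_j,\quad i<j,\\ (T^{ij})^{-1}+\omega&\text{on }V_j\otimes V_i,\quad i<j.\end{cases}\tag{3}$$
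Then $\omega^{-1}P\sigma$ has the form $S+Q$ of [M].

**Proposition 1** ([MM, M]). *The operator (3) satisfies (2). It satisfies (1) if and only if*
$$\bigl[s^{(i)}_{12},\,R^{ij}_{13}R^{ij}_{23}\bigr]=0,\qquad\bigl[s^{(j)}_{23},\,R^{ij}_{13}R^{ij}_{12}\bigr]=0\qquad(i<j),\tag{4}$$
$$R^{ij}_{12}R^{ik}_{13}R^{jk}_{23}=R^{jk}_{23}R^{ik}_{13}R^{ij}_{12}\qquad(i<j<k).\tag{5}$$

*Proof.* Condition (2) is immediate. Equations (4) and (5) are the components of (1) from $W=V_i\otimes V_j\otimes V_k$ to $V_k\otimes V_j\otimes V_i$, where $i\le j\le k$ and $i<k$. Conversely, assume that they hold. Use products of the maps $T$ to identify each permutation of $V_i\otimes V_j\otimes V_k$ with $W$. Then $\sigma_1$ and $\sigma_2$ act on the sum of these spaces exactly as the generators of the Hecke algebra of $S_3$ act on the module induced from $W$. Here $W$ is a module over the parabolic subalgebra corresponding to the stabilizer of $(i,j,k)$. ∎

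**Definition 1.** A solution of the form (3) is called a *block solution*.

Our blocks will be the Temperley–Lieb solutions of [G, DL]. Let a space of dimension at least two have a basis with an involution $x\mapsto x^*$. Choose units $E_x,F_x$ and put
$$E=\sum_xE_x\,x\otimes x^*,\qquad F(x\otimes y)=\begin{cases}F_x,&y=x^*,\\0,&y\ne x^*,\end{cases}\qquad p_x=E_xF_x.$$
Define the rank one operator $e$ by $e(w)=F(w)E$.

**Proposition 2.** *The operator $s=q-e$ satisfies (1) and (2) if and only if*
$$p_xp_{x^*}=1\ \text{ for all }x,\qquad\sum_xp_x=\delta.\tag{6}$$

*Proof.* Condition (2) reads $e^2=\delta e$, while $e^2=(\sum p_x)e$. Given this, (1) reads $e_1e_2e_1-e_1=e_2e_1e_2-e_2$. The two sides are $e\otimes(\Phi-1)$ and $(\Phi-1)\otimes e$, where $\Phi x=p_xp_{x^*}x$. Only the first can have entries that change the first basis vector. So they agree exactly when $\Phi=1$. ∎

## 3. Deformations of associative triples

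Fix a complex block solution $\sigma^0$ with parameter $q^0$ and at least three blocks, and fix a basis in each block. A basis vector $y$ is *inert* if, in every $R^{ij}$, the rows and columns involving $y$ have no non-zero off-diagonal entries. A *marker* is an inert vector $o$ spanning a one-dimensional block on which $s=q^0$. For a marker $o$, let $\kappa_o$ be the diagonal operator on $V$ such that $\kappa_ov\otimes o$ is the component of $\sigma^0(o\otimes v)$ in $V\otimes o$.

**Definition 2.** The solution $\sigma^0$ is *marked* by a group $\Gamma$ of diagonal matrices if:

i) $\Gamma$ contains all invertible operators that are scalar on each block, the basis vectors have distinct $\Gamma$-weights, and $\sigma^0$ is $\Gamma$-invariant;

ii) each block is either spanned by a marker, or is a Temperley–Lieb block with at least three inert vectors $y=y^*$;

iii) all $\kappa_o$ lie in $\Gamma$, and for each non-trivial weight $\mu$ of $\mathrm{End}(V\otimes V)$ there are at least two markers $o$ such that $\mu(\kappa_o)\ne1$ and $\mu$ is trivial on the rescalings of $o$.

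In the rest of this section $\sigma^0$ is marked.

**Lemma 1.** *Let $X$ have weight $\mu\ne1$, and let $\sigma=\sigma^0+\varepsilon X$ satisfy (1) modulo $\varepsilon^2$. Then $X=[\psi\otimes1+1\otimes\psi,\sigma^0]$ for a unique $\psi\in\mathrm{End}(V)$ of weight $\mu$.*

*Proof.* Choose markers $o,o'$ as in iii). Let $V'$ be spanned by the basis vectors other than $o$. The operator $\sigma$ conserves the number of tensor factors equal to $o$, and likewise for $o'$. An element of $\mathrm{End}(V)$ of weight $\mu$ kills $o$ and preserves $V'$.

For $v\in V'$ we can write $\sigma(o\otimes v)\in tv\otimes o+o\otimes V'[\varepsilon]$. Here $t=\kappa_o+\varepsilon\varphi$, and $\varphi$ has weight $\mu$. The component of (1) from $o\otimes V'\otimes V'$ to $V'\otimes V'\otimes o$ says that $\sigma$ commutes with $t\otimes t$ on $V'\otimes V'$.

A change of basis $1+\varepsilon\psi$, with $\psi$ of weight $\mu$, adds $[\psi,\kappa_o]=(1-\mu(\kappa_o))\psi\kappa_o$ to $\varphi$. So exactly one such change makes $\varphi=0$. This proves uniqueness, and it remains to show that $\varphi=0$ implies $X=0$.

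If $\varphi=0$, then $X$ commutes with $\kappa_o\otimes\kappa_o$ on $V'\otimes V'$. Since $\mu(\kappa_o)\ne1$, it vanishes there. The operator $\varphi'$ defined by $o'$ therefore kills all basis vectors other than $o$. It also kills $o$, having weight $\mu$. Thus $\varphi'=0$, and $X$ vanishes on all basis tensors not containing $o'$. Only $o\otimes o'$ and $o'\otimes o$ remain. Their span is preserved by $X$ and has a single weight, so $X$ vanishes on it too. ∎

Fix $i<j$ and write $s=s^{(i)}$, $T=T^{ij}$, $R=R^{ij}$. For $\varphi\in\mathrm{End}(V_i\otimes V_j)$ put
$$\bar\varphi=T_2^{-1}\varphi_1T_2=R_{23}^{-1}\varphi_{13}R_{23}\in\mathrm{End}(V_i\otimes V_i\otimes V_j).$$
The next lemma concerns the complex solution $\sigma^0$ and uses only i) and ii).

**Lemma 2.** *Let $\varphi$ be $\Gamma$-invariant. If $\bar\varphi=s_1\varphi_2s_1$, then $\varphi=0$. If $\bar\varphi=s_1\varphi_2s_1^{-1}$, then $\varphi\in1\otimes\mathrm{End}(V_j)$.*

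*Proof.* Write $q=q^0$, and let $\varphi_{x'x}\in\mathrm{End}(V_j)$ be the matrix entries of $\varphi$ in the first factor. By i), each $\varphi_{xx}$ is diagonal. If $V_i$ is spanned by a marker, the first equation says $\varphi=q^2\varphi$ and the second assertion is trivial.

Otherwise, given $x,x'$, choose an inert $y=y^*$ different from $x^*$ and $x'^*$. The vector $x\otimes y$ and the covector dual to $x'\otimes y$ are eigenvectors of $s$ with eigenvalue $q$. Take the corresponding entry of $\bar\varphi=s_1\varphi_2s_1^{\pm1}$. As $y$ is inert, the left side is $\varphi_{x'x}$ conjugated by a diagonal matrix. Hence
$$\varphi_{x'x}=0\quad(x'\ne x),\qquad\varphi_{xx}=q^{1\pm1}\varphi_{yy}.$$
For the upper sign, two of the inert vectors give $\varphi_{yy}=q^2\varphi_{y'y'}=q^4\varphi_{yy}$, so $\varphi=0$. For the lower sign, all $\varphi_{xx}$ coincide. ∎

**Theorem 1.** *Every deformation of a marked solution can be written uniquely as*
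$$\rho\,(g\otimes g)\,\sigma\,(g\otimes g)^{-1},$$
*where $\rho\in1+\mathfrak m$, the matrix $g-1$ has zero diagonal and entries in $\mathfrak m$, and $\sigma\equiv\sigma^0$ is a $\Gamma$-invariant block solution with a parameter $q\equiv q^0$. The marker blocks of $\sigma$ equal $q$. Its other blocks are Temperley–Lieb solutions with the original involutions.*

*Proof.* Step 1. Reduction to invariant deformations. Suppose a deformation is invariant modulo $\mathfrak m^n$. Modulo $\mathfrak m^{n+1}$, its components of non-trivial weight satisfy the linearization of (1) at $\sigma^0$. Lemma 1 removes them by a change of basis. By induction the deformation is conjugate to an invariant one. Diagonal matrices preserve invariance, so the diagonal of $g$ can be normalized to $1$.

For uniqueness, let $h\equiv1$ conjugate one invariant deformation to another. If the off-diagonal part $\psi$ of $h$ lies in $\mathfrak m^n$, then $[\psi\otimes1+1\otimes\psi,\sigma^0]\equiv0$ modulo $\mathfrak m^{n+1}$. By Lemma 1, $\psi$ lies in $\mathfrak m^{n+1}$. So $h$ is diagonal, and the normalized $g$ is unique.

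Step 2. Triangularity. Let $\sigma$ be any invariant deformation. By i), it preserves $V_i\otimes V_i$, where we denote it by $s=s^{(i)}$. For $i<j$ it has the form
$$\sigma=a+T\ \text{ on }V_i\otimes V_j,\qquad\sigma=b+U\ \text{ on }V_j\otimes V_i.$$
Here $a,b$ preserve the order of the blocks and $T,U$ reverse it. Modulo $\mathfrak m$ we have $a=0$ and $b=\omega$. The components $iij\to jii$ and $iij\to iji$ of (1) are
$$T_1T_2s_1=s_2T_1T_2,\tag{7}$$
$$a_1T_2s_1=T_2s_1a_2+b_2a_1T_2.\tag{8}$$
Regard (8) as a homogeneous linear system for the invariant operator $a$. Modulo $\mathfrak m$ it reads $\bar a=s_1a_2s_1$, because $s-\omega=s^{-1}$ there. By Lemma 2 the reduced system has only the zero solution. Hence $a=0$ over $\mathcal O$.

Step 3. The Hecke condition. With $a=0$, the components $iji\to iji$, $iji\to jii$ and $jii\to jii$ of (1) are, as in [MM],
$$U_1s_2T_1=T_2s_1U_2,\qquad b_1s_2T_1=s_2T_1b_2,\qquad s_2b_1s_2=b_1s_2b_1+T_1b_2U_1.\tag{9}$$
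By (7), the first two say that $\varphi=UT$ and $\varphi=T^{-1}bT$ both satisfy $\bar\varphi s_1=s_1\varphi_2$.

Replacing $\sigma$ by $P\sigma P$ and reversing the order of the blocks preserves i) and ii). This gives a mirror equation for the same two operators. Together, the two equations form a linear system that is solved by $\varphi=1$. By Lemma 2, its invariant solutions modulo $\mathfrak m$ lie in both $1\otimes\mathrm{End}(V_j)$ and $\mathrm{End}(V_i)\otimes1$, so they are scalars. The system is therefore injective on a complement to the scalars, and
$$b=\omega^{ij},\qquad UT=c^{ij}$$
for some units $\omega^{ij},c^{ij}\in\mathcal O$. The last equation in (9) and its mirror image now give $s^2=\omega^{ij}s+c^{ij}$ for both $s=s^{(i)}$ and $s=s^{(j)}$.

For $i<j<k$, the component $kji\to jki$ of (1) is $\omega^{jk}\omega^{ij}U_1=\omega^{ij}\omega^{ik}U_1$, where $U$ belongs to the pair $j,k$. So $\omega^{jk}=\omega^{ik}$, and the mirror equation gives $\omega^{ij}=\omega^{ik}$. Thus all $\omega^{ij}$ coincide, and then so do all $c^{ij}$. Write the latter as $\rho^2$, with a unique $\rho\in1+\mathfrak m$. After division by $\rho$, the operator $\sigma$ has the form (3). Its $\omega$ determines $q\equiv q^0$ uniquely, because $\delta$ is invertible.

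Step 4. The blocks. The operator $(q-s^{(i)})/\delta$ is an invariant idempotent. On a marker block it is zero modulo $\mathfrak m$, hence zero. On any other block it has rank one and is supported on the weight space containing the original vector $E$. By i), this weight space is spanned by the tensors $x\otimes x^*$. So $s^{(i)}$ has the form considered in Proposition 2. ∎

## 4. Examples

*1. The R-matrix of a system of equations.* Consider an ordered system of equations in $q$ and variables $y_\nu$, of the form
$$\sum_{X\in I_i}\epsilon_X\,f_X=q+q^{-1},\qquad\epsilon_X=\pm1,\qquad f_X\in\{1,\ y_\nu,\ y_\nu^2-1\}.\tag{10}$$
The disjoint sets $I_i$ index the *terms* of the equations.

**Definition 3.** The system (10) is *admissible* if:

i) every equation has at least three constant terms;

ii) no variable occurs twice in one equation;

iii) each variable either occurs one, two or three times, always linearly, or occurs exactly twice, first linearly and then as $y_\nu^2-1$.

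Fix an admissible system and a complex solution $(y^0,q^0)$ with $y_\nu^0\ne0,\pm2$ and $(q^0)^4\ne1$. Write $y_\nu=z_\nu+z_\nu^{-1}$ and $z_\nu=\zeta_\nu^2$, so that $(z_\nu^0)^4\ne1$. We omit $\nu$ when it is clear from the context.

To a term $X$ of degree $r\in\{0,1,2\}$ assign a space, also denoted by $X$, with basis $v_0,\dots,v_r$. Put
$$|v_m|=r-2m,\qquad v_m^*=v_{r-m},\qquad E_{v_m}=(-z)^{-m},\qquad F_{v_m}=\epsilon_Xz^r(-z)^{-m}.\tag{11}$$
Let $V_i=\bigoplus_{X\in I_i}X$. Since $p_x=\epsilon_Xz^{|x|}$, condition (6) for $V_i$ is the $i$-th equation (10).

Call two terms *linked* if they involve the same variable. For $X\subset V_i$ and $X'\subset V_j$ with $i<j$, let $R^{ij}$ be the identity on $X\otimes X'$ unless the terms are linked. If they are, then $\dim X=2$, and we put
$$R^{ij}(v_m\otimes v_n)=\zeta^{|v_m||v_n|}\,v_m\otimes v_n+\zeta^{-1}(z-z^{-1})\,v_{m-1}\otimes v_{n+1}.\tag{12}$$
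Vectors with indices out of range are zero. This is the R-matrix of $U_z(sl_2)$, see [D], in suitable bases.

Let $W=\bigoplus V_i$. Let $\Gamma_W$ be generated by the rescalings of the blocks, the sign changes of single terms, and, for each $\nu$ and $\tau\in\mathbb C^*$, the operator acting by $x\mapsto\tau^{|x|}x$ on all terms involving $y_\nu$ and trivially elsewhere. The basis vectors of $W$ have distinct weights.

Now append markers after the blocks $V_i$, obtaining a space $V$. Put
$$R^{io}=h_o^{-1}|_{V_i}\otimes1,\quad h_o\in\Gamma_W,\qquad R^{oo'}=\theta_{oo'}\in\mathbb C^*.$$
Let $\Gamma$ be generated by $\Gamma_W$ and the rescalings of the markers. Then $\kappa_o\in\Gamma$ and $\kappa_o|_W=h_o$.

Take at least six markers, and choose the $h_o$ so that each non-trivial weight of $\mathrm{End}(W\otimes W)$ is non-trivial on at least two of them. Any other non-trivial weight $\mu$ of $\mathrm{End}(V\otimes V)$ involves between one and four markers. For a marker $o$ that is not involved, $\mu(\kappa_o)$ is a non-constant monomial in the $\theta$'s. Thus condition iii) of Definition 2 holds for generic $\theta$. We fix these choices and call the resulting collection $(E,F,R)$ the *standard datum* with parameters $z$.

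*2. Its deformations.* By a *datum* over $\mathcal O$ we mean a collection $(E,F,R)$ with invariant $R^{ij}$, congruent to the standard datum at $z^0$. We normalize it by $E_x=1$ for one fixed constant term of each $V_i$, so that $e$ determines $E$ and $F$. A datum is *compatible* if it satisfies $p_xp_{x^*}=1$, equations (5), and equations (4) with $e$ in place of $s$, where $e=0$ on marker blocks. These conditions do not involve $q$. For any datum put $z_\nu=\epsilon_Xp_{v_0}$, computed on the first term $X$ containing $y_\nu$.

**Lemma 3.** *The standard data are compatible whenever all $z_\nu^4\ne1$. Every compatible datum satisfies*
$$p_x=\epsilon_Xz^{|x|},\qquad x\in X.\tag{13}$$
*Compatible data are parametrized, functorially in $\mathcal O$, by the elements $z_\nu-z^0_\nu\in\mathfrak m$ together with finitely many further free parameters in $\mathfrak m$.*

*Proof.* Call an equation *binomial* if it equates a Laurent monomial in invertible unknowns to a non-zero constant. We reduce compatibility to binomial equations. Markers are counted as terms that are linked to nothing.

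Step 1. The shape of $R^{ij}$. By invariance, $R^{ij}$ preserves each product $X\otimes X'$, and it is diagonal there unless the terms are linked. For linked terms, in the basis $v_0,v_1$ of $X$,
$$R^{ij}=\begin{pmatrix}\alpha&u\\u'&\beta\end{pmatrix},\qquad\alpha v_m=\alpha_mv_m,\quad\beta v_m=\beta_mv_m,\quad uv_m=u_mv_{m+1},\quad u'v_m\in\mathcal Ov_{m-1}.$$
The entries act on $X'$, whose degree we denote by $r$. All $\alpha_m,\beta_m$, and the $u_m$ with $m<r$, are units.

Step 2. Equations (4). The operator $e$ commutes with $N=R_{13}R_{23}$ if and only if
$$N(E\otimes v)=E\otimes dv,\qquad(F\otimes1)N=F\otimes d$$
for some $d\in\mathrm{End}(V_j)$. Such a $d$ is unique, diagonal and invertible. The second equation in (4) is treated in the same way, and we add the entries of the operators $d$ to the unknowns. The conditions split over pairs of terms. For an unlinked pair they equate a product of two diagonal entries to an entry of $d$, so they are binomial.

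For a linked pair, write $E_m,F_m,p_m$ for the coefficients on $X$, and $E'_m,F'_m,p'_m$ for those on $X'$. The components of $N(E\otimes v)$ along $v_0\otimes v_1$ and $v_1\otimes v_0$ give
$$\alpha\beta+\frac{E_1}{E_0}\,uu'=d=\beta\alpha+\frac{E_0}{E_1}\,u'u.$$
So $u'u$ is a unit multiple of $uu'$. Starting from $u'v_0=0$, we obtain $u'v_m=0$ for all $m$. With $u'=0$, the first equation in (4) becomes
$$\alpha\beta=d,\qquad\frac{\alpha_{m+1}}{\alpha_m}=-\frac{E_1}{E_0},\qquad\frac{\beta_{m+1}}{\beta_m}=-\frac{F_0}{F_1}.\tag{14}$$

The matrix $R_{13}R_{12}$ has diagonal entries $\alpha\otimes\alpha$ and $\beta\otimes\beta$, and corner entry $u\otimes\alpha+\beta\otimes u$. Hence the second equation in (4) equates $\alpha_m\alpha_{r-m}$ and $\beta_m\beta_{r-m}$ to entries of its operator $d$, and requires, for $0\le m<r$,
$$\begin{aligned}E'_m\,\alpha_{r-m}\,u_m&=-E'_{m+1}\,\beta_{m+1}\,u_{r-m-1},\\ F'_{m+1}\,\alpha_{r-m-1}\,u_m&=-F'_m\,\beta_m\,u_{r-m-1}.\end{aligned}\tag{15}$$
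All these equations are binomial. The data (11), (12) satisfy them with $d=1$: there $\alpha_m=\beta_m^{-1}=\zeta^{r-2m}$ and all $u_m$ are equal. The equations involving a marker hold for the standard datum because $h_o\in\Gamma_W$.

Dividing the two equations (15) and using (14), we get $p'_{m+1}/p'_m=p_1/p_0$. If $X$ is the first term containing the variable, this ratio is $z^{-2}$. Then $p'_0p'_r=1$ gives $(p'_0)^2=z^{2r}$, and the sign of $p'_0$ is fixed modulo $\mathfrak m$. On a constant term we have $p_x^2=1$. This proves (13).

Step 3. Equations (5). They split over triples of terms. If no two terms are linked, the equation is trivial. If exactly two are linked, each non-trivial entry equates two products of diagonal entries, after a common factor $u_m$ is cancelled. These equations are binomial. The standard datum satisfies them, since the third term acts by the identity or by some $h_o^{-1}$.

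If all three terms are linked, they are two-dimensional. Let $D_{12}(m,n)$ be the diagonal entry of $R_{12}$ on $v_m\otimes v_n$, and $c_{12}$ its single off-diagonal entry. Use the same notation for the pairs $13$ and $23$. By (13) and (14), each $D$ satisfies
$$D(0,0)D(1,1)=z^2D(0,1)D(1,0).$$
The non-trivial entries of (5) are the binomial equations
$$\frac{D_{13}(0,m)}{D_{13}(1,m)}=\frac{D_{23}(0,m)}{D_{23}(1,m)},\qquad\frac{D_{13}(m,0)}{D_{13}(m,1)}=\frac{D_{12}(m,0)}{D_{12}(m,1)}\qquad(m=0,1),$$
together with
$$\begin{aligned}c_{12}c_{23}D_{13}(1,1)&=c_{13}\bigl(D_{12}(1,1)D_{23}(1,1)-D_{12}(0,1)D_{23}(1,0)\bigr),\\ c_{12}c_{23}D_{13}(0,0)&=c_{13}\bigl(D_{12}(0,0)D_{23}(0,0)-D_{12}(1,0)D_{23}(0,1)\bigr).\end{aligned}$$
Put
$$\lambda=\frac{D_{12}(0,1)D_{23}(1,0)}{D_{12}(1,1)D_{23}(1,1)},\qquad L=\frac{c_{12}c_{23}D_{13}(1,1)}{c_{13}D_{12}(1,1)D_{23}(1,1)}.$$
In view of the binomial equations, the last two equations read $L=1-\lambda$ and $z^2L=z^4\lambda-1$. Since $1+z^2$ is a unit, they are equivalent to
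$$\lambda=z^{-2},\qquad L=1-z^{-2}.\tag{16}$$
Both hold for (12). The first is binomial. The second determines $c_{13}$, because $1-z^{-2}$ is a unit. As $c_{13}$ cancels from every other equation, we can eliminate this unknown together with its equation.

Step 4. Smoothness. The compatible data are now the points of a formal neighbourhood in a subscheme $Z$ of an algebraic torus, and $Z$ is defined by binomial equations. So $Z$ is a coset of a closed subgroup scheme, which is smooth in characteristic zero. Up to sign, the $z_\nu$ are monomials. The map $z$ from $Z$ to a torus is therefore a translate of a homomorphism. The standard data show that its image is dense. It is thus surjective and smooth, and the $z_\nu$ are part of a system of local coordinates on $Z$. ∎

**Proposition 3.** *The standard datum at $z^0$ defines a skew-invertible Hecke solution $\sigma^0$ with parameter $q^0$. If $S$ is the complex scheme defined by (10), then, for some $n$,*
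$$\widehat{\mathcal O}_{\mathrm{YB}(V),\sigma^0}\cong\widehat{\mathcal O}_{S,(y^0,q^0)}[[t_1,\dots,t_n]].$$
*Under this isomorphism, the universal deformation is a scalar multiple of a Hecke solution with parameter $q$.*

*Proof.* By Lemma 3 and Propositions 1 and 2, $\sigma^0$ is a block solution. It is marked, since the constant terms are inert. By Theorem 1, a deformation amounts to free parameters $\rho,g$, a value of $q$, and a compatible datum satisfying $\sum p_x=\delta$ on each $V_i\subset W$. By (13), these last conditions are the equations (10). The $y_\nu$ can replace the $z_\nu$ as local coordinates because $(z_\nu^0)^2\ne1$. Lemma 3 now gives the isomorphism.

It remains to check that $\Theta(A)=\mathrm{Tr}_2(\sigma^0(1\otimes A))$ is bijective. On the off-diagonal blocks of $A$, it acts by partial transposes of $(R^{ij})^{\pm1}$. These are triangular with non-zero diagonal. On the diagonal blocks of $A$, the terms $\omega$ in (3) contribute strictly triangularly in the block index. So it suffices to consider one block. On a marker block $\Theta=q$. On a Temperley–Lieb block,
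$$\Theta(A)=q\,\mathrm{Tr}(A)\cdot1-\bigl(E_{x'}F_xA_{x^*x'^*}\bigr)_{x',x}.$$
If this vanishes, then $A$ is diagonal with $A_{xx}=qp_x\mathrm{Tr}A$. Summing gives $\mathrm{Tr}A=(q^2+1)\mathrm{Tr}A$, whence $A=0$. ∎

*3. A solution with constant parameter.* The system
$$y+1+1-1-1=\delta,\qquad(y^2-1)-1-1-1=\delta$$
is admissible and gives two blocks of dimension six. Each block, taken alone, can be deformed together with $q$. For the marked block solution, however, every deformation satisfies $\delta^2-\delta-4=0$.

## 5. On singularities of the Yang–Baxter scheme

**Theorem 2.** *Let $Y$ be a scheme of finite type over $\mathbb Q$, $f$ an invertible regular function on $Y$, and $\eta$ a complex point with $f(\eta)^4\ne1$. There exist a space $V$, a skew-invertible Hecke solution $\sigma^0\in\mathrm{YB}(V)$ with parameter $f(\eta)$, and an isomorphism*
$$\widehat{\mathcal O}_{\mathrm{YB}(V),\sigma^0}\cong\widehat{\mathcal O}_{Y_{\mathbb C},\eta}[[t_1,\dots,t_n]]$$
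*under which the universal deformation of $\sigma^0$ is a scalar multiple of a Hecke solution with parameter $f$.*

*Proof.* By Proposition 3, it suffices to present the germ of $Y$ by an admissible system in which $q=f$. As usual in universality arguments, we break the equations into elementary ones.

We may assume that $Y$ is affine, defined by polynomials with integer coefficients, and that $f$ and $f^{-1}$ are among the coordinates. Adjoin $q$ and the equation $f+f^{-1}=\delta$. It is equivalent to $(q-f)(qf-1)=0$. Near the point $q=f(\eta)$ it therefore says $q=f$.

None of the following operations changes the scheme.

Step 1. Introduce new coordinates for successive products and sums, using $2vw=(v+w)^2-v^2-w^2$. Every equation then equates an integer combination of $1$, coordinates, and squares of coordinates to $0$ or to $\delta$. Translate each coordinate other than $q$ by an integer, so that its value at $\eta$ differs from $0$ and $\pm2$. This preserves the form of the equations.

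Step 2. Write each $w^2$ as $(w^2-1)+1$, and expand the integer coefficients into repeated terms with signs. If a coordinate $w$ occurs nowhere, add $w-w$ to some equation.

Step 3. If $w$ occurs in $k$ terms, replace it by $w^{(1)},\dots,w^{(k)}$, one for each term, and add the equations $w^{(m)}-w^{(m+1)}=0$. If the term of $w^{(m)}$ is quadratic, put a further variable $w'$ in that term instead and add $w^{(m)}-w'=0$. List the new equations before the old ones.

Step 4. Replace each equation $G=0$ by the pair $G+w''=\delta$, $w''=\delta$, with a new variable $w''$ for each equation. Its value differs from $0$ and $\pm2$ because $f(\eta)^4\ne1$. Finally, add $1+1-1-1$ to every left side.

Each $w^{(m)}$ now occurs linearly in at most three equations. Each $w'$ occurs first linearly and then quadratically, and each $w''$ occurs twice linearly. No variable is repeated within an equation. The system is admissible. ∎

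A scheme over a number field is also a scheme over $\mathbb Q$, so Theorem 2 covers all germs defined over $\overline{\mathbb Q}$. No others can occur, since $\mathrm{YB}(V)$ is defined over $\mathbb Q$.

**Corollary 1.** *Fix $q\in\mathbb C^*$ with $q^4\ne1$. Up to a smooth factor, every singularity defined over $\overline{\mathbb Q}$ occurs at a skew-invertible Hecke solution with parameter $q$. This holds both in $\mathrm{YB}(V)$ and in its subscheme defined by (2). In particular, these schemes have generically non-reduced components. For every $r\ge1$, some first order deformation of such a solution extends to order $r$ but not to order $r+1$.*

*Proof.* Given $Y_0$, apply Theorem 2 to $Y=Y_0\times\mathbb G_m$, with $f$ the second coordinate. In the notation of Theorem 1, condition (2) sets $\rho=1$ and fixes the parameter, which removes two free variables. For the last assertions take $Y_0=\operatorname{Spec}\mathbb Q[x]/(x^{r+1})$. ∎

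**Corollary 2.** *Let $q$ be a non-zero algebraic number with $q^4\ne1$. There is a skew-invertible Hecke solution with parameter $q$ that is a smooth point of $\mathrm{YB}(V)$, and such that every point $\sigma$ of the irreducible component through it satisfies*
$$(\sigma-\rho q)(\sigma+\rho q^{-1})=0\quad\text{for some }\rho\in\mathbb C.\tag{17}$$
*Thus no irreducible family of solutions joins it to $R=1$, or to any non-scalar involutive $\sigma$. Moreover, $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts faithfully on the set of irreducible components of the schemes $\mathrm{YB}(\mathbb C^n)$, $n\ge1$.*

*Proof.* Apply Theorem 2 to $Y=\operatorname{Spec}\mathbb Q(q)$ and $f=q$. The resulting point is smooth, and (17) holds over its completed local ring. Condition (17) defines a Zariski closed set, because it makes $\rho$ integral over the entries of $\sigma$. So it holds on the whole component. A non-scalar involution satisfies (17) only if $q^2=1$.

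Given a Galois automorphism $\gamma\ne1$, choose an algebraic $x$ with $\gamma(x)\ne x$. Take $q^2=x+m$ for an integer $m$ such that $q\neq0$, $q^4\ne1$ and $\gamma(q^2)\ne q^{\pm2}$. The ratio of the two eigenvalues at a general point of the component is $-q^{\pm2}$, so $\gamma$ moves the component. ∎

The restriction to algebraic $q$ is necessary, since irreducible components are defined over $\overline{\mathbb Q}$.

## 6. Remarks

The solutions of Section 4 are even in the sense of [G]: the exterior algebra $T(V)/(\mathrm{im}(\sigma+q^{-1}))$ is finite-dimensional. Indeed, its relations allow one to put the blocks in order, a Temperley–Lieb block contributes degree at most two, and a marker contributes degree at most one. When $q$ is not a root of unity, the associated Hopf algebra therefore has the same tensor category of comodules as a standard quantum group $GL_q(N)$, by [Ha]. That category varies freely with $q$. The obstructions found here belong to its realization by matrices.

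In our construction the dimension of $V$ exceeds the rank $N$, and both grow with the system defining $Y$. The results therefore say nothing against a classification of Hecke R-matrices with classical Hilbert series, such as the quantizations of Belavin–Drinfel'd triples. They show that, without a restriction of that kind, a description of all Hecke R-matrices and their deformations would include a local description of all schemes over $\mathbb Q$.

The assumption $q^4\ne1$ is used in Lemma 2 and in Steps 3 and 4 of Theorem 1, so involutive solutions are not covered. We have also not treated positive characteristic, where the subgroup scheme in Lemma 3 is not automatically smooth.

## References

[A] J. Avan, T. Fonseca, L. Frappat, P. Kulish, E. Ragoucy, G. Rollet, *Temperley–Lieb R-matrices from generalized Hadamard matrices*, arXiv:1306.2927.

[BD] A. A. Belavin, V. G. Drinfel'd, *Triangle equations and simple Lie algebras*, Soviet Sci. Rev. Sect. C 4 (1984), 93–165.

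[D] V. G. Drinfel'd, *Quantum groups*, Proc. ICM (Berkeley, 1986), 798–820.

[DL] M. Dubois-Violette, G. Launer, *The quantum group of a non-degenerate bilinear form*, Phys. Lett. B 245 (1990), 175–177.

[E] M. Eisermann, *Yang–Baxter deformations of quandles and racks*, Algebr. Geom. Topol. 5 (2005), 537–562.

[EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. 2 (1996), 1–41.

[ESS] P. Etingof, T. Schedler, O. Schiffmann, *Explicit quantization of dynamical r-matrices for finite dimensional semisimple Lie algebras*, J. Amer. Math. Soc. 13 (2000), 595–609.

[G] D. I. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. 2 (1991), 801–828.

[H] J. Hietarinta, *All solutions to the constant quantum Yang–Baxter equation in two dimensions*, Phys. Lett. A 165 (1992), 245–251.

[Ha] Phung Ho Hai, *On matrix quantum groups of type $A_n$*, Internat. J. Math. 11 (2000), 1115–1146.

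[J] J. Jelisiejew, *Pathologies on the Hilbert scheme of points*, Invent. Math. 220 (2020), 581–610.

[M] A. Mudrov, *Associative triples and Yang–Baxter equation*, arXiv preprint, March 2000.

[MM] S. Majid, M. Markl, *Glueing operation for R-matrices, quantum groups and link-invariants of Hecke type*, arXiv:hep-th/9308072.

[Mn] N. E. Mnëv, *The universality theorems on the classification problem of configuration varieties and convex polytopes varieties*, Lecture Notes in Math. 1346 (1988), 527–543.

[V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006), 569–590.
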